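\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Zpbar}{\overline{\mathbf{Z}}_p}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\kbar}{\overline{k}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\nubar}{\overline{\nu}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
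\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Irregular loci of unbounded weight]{A mod $p$ monodromy theorem and irregular loci of unbounded weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\Qp$ be finite, with $p>2$. We show that a repetition among the Hodge--Tate weights of a semistable representation of $G_K$ limits the wild ramification of its reduction modulo $p$, by a bound that does not depend on the size of the weights. In every dimension $n\le (p+1)/2$ this produces explicit mod $p$ representations, dense in certain components of the Emerton--Gee stack $\cX_n$, all of whose crystalline lifts are regular. On an explicit open part of the stack we determine exactly which representations have an irregular lift of some weight and some tame type.
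\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irregular loci}
Let $p>2$, and let $K/\Qp$ be a finite extension with ramification index $e$ and residue field $k$ of order $q=p^f$. To each Hodge type and inertial type, Emerton and Gee \cite{EG} attach a closed substack of their reduced moduli stack $\cX_{n,\red}$. Its $\Fpbar$-points are the representations $\rhobar:G_K\to\GL_n(\Fpbar)$ with a potentially crystalline lift of those types. For a regular Hodge type this locus is a union of irreducible components. So only finitely many such loci occur, and it is one of the main theorems of \cite{EG} that they cover the stack. For an irregular Hodge type the locus has positive codimension, and we call it an \emph{irregular locus}.

Bellovin, Borade, Hilado, Kansal, Lee, Levin, Savitt and Wiersema \cite{BBH} studied irregular crystalline loci when $n=2$, $K$ is unramified, and the weights differ by at most $p$. They proved that these loci are irreducible, and found inclusions among them that mirror the theory of Hilbert modular forms of partial weight one \cite{DS}. Kansal, Levin and Savitt \cite{KLS} have since classified the inclusions, and Bartlett \cite{Bar} has proved irreducibility for further Hodge types. All of this work requires a bound on the weights. Some constraints on $\rhobar$ are available for arbitrary weights, such as the ramification bounds of Caruso and Liu \cite{CL} and the theorem of Bhatt, Gee and Kisin \cite{BGK} on inertial weights, but they weaken as the weights grow.

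This leaves open a basic question: \emph{which $\rhobar$ have an irregular lift of some weight?} There are infinitely many irregular Hodge types and only countably many $\rhobar$, so a dimension count cannot exclude that every $\rhobar$ does. Apart from the case $n=2$, $K=\Qp$, where irregular lifts have finite projective inertial image, we know of no example in the literature of a $\rhobar$ with $n \ge 2$ that has no irregular crystalline lift.

\subsection{A monodromy theorem and its consequences}
We find an obstruction that is uniform in the weights. Call a representation \emph{tamely semistable} if it becomes semistable over a tamely ramified extension. Put
\[
\gamma=\frac{ep}{p-1},\qquad \delta=\frac{e+\gamma}{p},\qquad \beta=\gamma-(n-1)\delta .
\]
For large $p$ both $\gamma$ and $\beta$ are close to $e$, and $\delta$ is close to $2e/p$. One has $\beta>0$ exactly when $p\ge 2n-1$.

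For a character $\psi:G_K\to\Fpbar^\times$, a class $c\in H^1(G_K,\psi)$ and an embedding $\kappa:k\hookrightarrow\Fpbar$, we define in Section~\ref{sec:depth} a \emph{depth} $\dep_\kappa(c)\in[0,\gamma]$. Small depth means large ramification. Tr\`es ramifi\'ee classes have depth $0$, and if $f=1$ a class with upper ramification break $s>0$ has depth $\gamma-s$. A \emph{chain of length $r$} is a representation
\[
\begin{pmatrix}\chi_1&c_1&\cdots&*\\ &\chi_2&\ddots&\vdots\\ &&\ddots&c_r\\ &&&\chi_{r+1}\end{pmatrix}.
\]
Its \emph{links} are the classes $c_i\in H^1(G_K,\psi_i)$, where $\psi_i=\chi_i/\chi_{i+1}$.

\begin{thm}[Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $\rho:G_K\to\GL_n(\Zpbar)$ be tamely semistable. Suppose that there are $j\ge1$ embeddings $\sigma:K\hookrightarrow\Qpbar$ above $\kappa$ at each of which $\rho$ has at most $r$ distinct Hodge--Tate weights. Then the links of any chain of length $r$ that is a subquotient of $\rhobar$ satisfy
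\[
\sum_{i=1}^r\dep_\kappa(c_i)\ \ge\ \min\bigl\{\gamma,\ j(1-\tfrac1p)+r\delta\bigr\}-(n-1)\delta .
\]
\end{thm}

There is no hypothesis on the size of the weights, on the ramification of $K$, or on the genericity of $\rhobar$. For $K=\Qp$ each link can have break as large as $p/(p-1)$, and the theorem says that the $r$ breaks add up to at most $r-1+O(n/p)$. We regard it as a mod $p$ analogue of Katz's form of the local monodromy theorem \cite{Ka}, in which the number of nonzero Hodge numbers bounds the exponent of unipotence.

\begin{cor}[Corollary~\ref{cor:count}]\label{cor:intro-st}
Let $p\ge2n-1$, and let $\rhobar$ be a chain of length $n-1$ whose links are all tr\`es ramifi\'ee. Then every tamely semistable lift of $\rhobar$ is regular.
\end{cor}

This applies to the general point of each Steinberg component of $\cX_{n,\red}$. For $n=2$, $K$ unramified and crystalline lifts with gaps at most $p$, it is proved in \cite[\S4.2]{BBH}.

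The obstruction is often the only one. Define $a_\kappa(\psi)\in[0,1)$ by
\begin{equation}\label{eq:a}
(\cyc\cdot\psi^{-1})|_{I_K}=\omega_\kappa^{(q-1)a_\kappa(\psi)},
\end{equation}
where $\cyc$ is the mod $p$ cyclotomic character and $\omega_\kappa$ is the fundamental character. Let $H_\kappa(\psi)\subset H^1(G_K,\psi)$ be the subspace of classes of depth greater than $a_\kappa(\psi)$.

\begin{thm}[Theorem~\ref{thm:iff}]\label{thm:intro-iff}
Let $\rhobar$ be a chain of length $n-1$ with $\chi_i/\chi_l\ne1,\cyc$ for $i<l$. Suppose that the numbers $a_\kappa(\psi_i)$ are positive, with sum less than $\min\{\beta,1-1/p\}$. Then each $H_\kappa(\psi_i)$ is a hyperplane. For any $\sigma$ above $\kappa$, there is a tamely semistable lift of $\rhobar$ that is irregular at $\sigma$ if and only if $c_i\in H_\kappa(\psi_i)$ for some $i$.
\end{thm}

When $K=\Qp$ the condition is that one of the links splits, as in the theory of companion forms.

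The general point of a component $\cY$ of $\cX_{n,\red}$ is a chain of length $n-1$. The numbers $a_\kappa(\psi_i)$ depend only on $\cY$, and we write $A_\kappa$ for their sum.

\begin{cor}[Corollary~\ref{cor:stack}]\label{cor:intro-stack}
Suppose that $0<a_\kappa(\psi_i)<1-1/p$ and $A_\kappa<\beta$ for all $\kappa$ and $i$. On a dense open substack of $\cY$, a tamely semistable lift can be irregular at no more than $pA_\kappa/(p-1)$ embeddings above each $\kappa$. In particular, if every $A_\kappa<1-1/p$, the union of the irregular loci of all weights and all tame types is nowhere dense in $\cY$.
\end{cor}

Fix $n,e,f$ and let $p\to\infty$. The last assertion then covers a proportion of the components that tends to $((n-1)!)^{-f}$. Roughly, these are the components whose Serre weights lie in the highest $p$-restricted alcove. If $e\ge n-1$, the first assertion covers a proportion tending to $1$, and it allows at most $n-2$ irregular embeddings above each $\kappa$, however large $e$ is. We do not know whether the irregular loci are nowhere dense in every component, and we prove nothing about wildly ramified types.

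\subsection{Outline of the paper}
The Breuil--Kisin module of a semistable lattice carries a connection whose residue records the Hodge--Tate weights. A repeated weight therefore imposes a polynomial relation on the Galois action, as we explain in Section~\ref{sec:bk}. When the weights are large the Breuil--Kisin module lies far from the Galois lattice, and the relation gives no information about $\rhobar$.

The main step is Section~\ref{sec:model}. There we replace the Breuil--Kisin module by a model over a fixed annulus whose height is bounded in terms of $n$ and $e$. A model is determined by a lattice at each end of the annulus. At the outer end we use the Galois lattice. A lattice at the inner end can be interpolated to an intermediate radius, made stable under the connection and its $p$-th divided power, and carried back to the inner end by Frobenius descent. Stabilizing has a cost that is independent of the weights, while interpolation contracts distances by a factor of $p$. An approximate fixed point of this process is the model we want. Section~\ref{sec:depth} introduces depth, and Section~\ref{sec:irregular} proves the results stated above.

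Several ingredients are borrowed. The stabilization lemma follows G\'erard and Levelt \cite{GL}, and it plays the part of the effective bounds of Dwork and Robba \cite{DR}. Frobenius descent is the method of antecedents of Christol and Dwork; see \cite[Ch.~10]{Ked}. Using the Galois action on a Breuil--Kisin module to constrain extension classes is an idea of Gee, Liu and Savitt \cite{GLS}. For $K$ unramified, subspaces like our $H_\kappa(\psi)$ appear in \cite{DDR,CEGM}.

\subsection{Notation and conventions}
Fix a uniformizer $\pi$ of $K$ with Eisenstein polynomial $E$. Let $C$ be the completion of $\overline K$ and $C^\flat$ its tilt. Both carry a valuation $v$, normalized by $v(\pi)=1$. Fix a system $u\in C^\flat$ of $p$-power roots of $\pi$, and let $G_\infty\subset G_K$ be its stabilizer. Then $G_\infty$ and $I_\infty=I_K\cap G_\infty$ are the absolute Galois groups of $k(\!(u)\!)$ and $\kbar(\!(u)\!)$. We also write $u$ for its Teichm\"uller lift.

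By \cite[\S2.2]{Liu}, applied over the completion of $K^{\mathrm{ur}}$, there is an element $\tau$ of wild inertia that fixes $\mu_{p^\infty}$ and for which $\varepsilon=\tau(u)/u$ generates $\Z_p(1)$. We fix one. Then $v(\varepsilon-1)=\gamma$. Put $\mu=[\varepsilon]-1$ and $t=\log[\varepsilon]$.

We extend each $\kappa:k\hookrightarrow\Fpbar$ once and for all to an isomorphism $\kbar\cong\Fpbar$. For $g\in I_K$, $\omega_\kappa(g)$ is the image under $\kappa$ of the residue of $g(\pi^{1/(q-1)})/\pi^{1/(q-1)}$. The cyclotomic character has Hodge--Tate weight $-1$. A representation is \emph{irregular at $\sigma$} if two of its $\sigma$-labeled weights coincide.

Norms on vector spaces are ultrametric and are written additively, like valuations. A norm $\nu$ is \emph{stable} under an additive operator $X$ if $\nu(Xx)\ge\nu(x)$ for all $x$. Over a complete discretely valued field, a norm on a finite-dimensional space has an orthogonal basis adapted to any given flag.

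\section{Breuil--Kisin modules and their connections}\label{sec:bk}

This section collects what we need from integral $p$-adic Hodge theory. Let $L\subset\Qpbar$ be a finite extension of $\Qp$ containing the images of all embeddings of $K$. Write $\cO$, $\varpi$ and $\F$ for its ring of integers, a uniformizer and its residue field, and put $\eta=v(\varpi)$. Enlarging $L$ makes $\eta$ arbitrarily small.

\subsection{Rings}
For a Laurent series $x=\sum_{i\in\Z}x_iu^i$ over $L$ and $s\ge0$, put $v_s(x)=\inf_i(v(x_i)+si)$. Let $\cE_0$ consist of the series with $v_0(x)>-\infty$ and $v(x_i)\to\infty$ as $i\to-\infty$. For $s\in\{1,p\}$, let $\cE_s$ consist of the series with $v_s(x)>-\infty$ and $v(x_i)+si\to\infty$ as $i\to+\infty$. Each $\cE_s$ is a field, complete for the discrete valuation $v_s$, with uniformizer $\varpi$.

For $s\in\{1,p\}$ put $R_s=\cE_0\cap\cE_s$. This is the ring of bounded functions on the annulus $0<v(u)<s$, and $\cE_0$, $\cE_s$ are the fields at its two ends. The ring $\cH$ of analytic functions on the open unit disc is contained in $\cE_1$ and in $\cE_p$.

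The $L$-linear map $\varphi:u\mapsto u^p$ sends $R_p$ to $R_1$ and sends $\cE_p$ isometrically into $\cE_1$. The elements $1,u,\dots,u^{p-1}$ form an orthogonal basis of $\cE_1$ over $\varphi(\cE_p)$. Put
\[
\theta=u\frac{d}{du},\qquad \partial=\frac{\theta^p-\theta}{p}.
\]
Each $v_s$ is stable under $\theta$ and $\partial$.

Given $\kappa$, embed $\F$ in $\kbar$ by $\kappa^{-1}$ and put $A=\cO\otimes_{W(\F)}W(\cO_{C^\flat})$. For $x=\sum_m\varpi^m[x_m]$ in $L\otimes_{W(\F)}W(C^\flat)$ put $v_s(x)=\inf_m(m\eta+sv(x_m))$, the infimum being over $x_m\neq0$. Let $\cB$ be the subring on which $v_p>-\infty$. It contains $A[1/p]$ and $R_p$, compatibly with all the $v_s$. For $0\le s\le p$ the function $v_s$ is a $\tau$-invariant valuation on $\cB$; see \cite[\S1.4]{FF}. For fixed $x$ it is concave and continuous in $s$. Writing $\bar x$ for reduction modulo $\varpi$, we read off from the definitions that
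\begin{equation}\label{eq:concave}
\begin{aligned}
&v_1(x)\ge v_p(x)/p\quad\text{and}\quad v(\bar x)\ge v_p(x)/p&&\text{if }x\in\cB,\ v_0(x)\ge0,\\
&v(\bar x)\ge v_1(x)&&\text{if }x\in R_1,\ v_0(x)\ge0 .
\end{aligned}
\end{equation}
For $0<s<p$ let $F_s\subset\widetilde F_s$ be the $v_s$-completions of $L(u)$ and of the fraction field of $A$. Then $R_p$ and $\cH$ lie in $F_s$, the ring $\cB$ lies in $\widetilde F_s$, and $F_1\subset\cE_1$.

The element $\mu/\varphi^{-1}(\mu)$ is a unit multiple of $E(u)$. Iterating, $v_1(\mu)\ge\sum_{i\ge0}e/p^i=\gamma$, and equality holds because $v(\bar\mu)=\gamma$. Also $v_p(\mu)=v_p(E)+v_1(\mu)$. Since $\gamma>e/(p-1)$, we obtain
\begin{equation}\label{eq:mu}
v_1(\mu)=\gamma,\qquad v_p(\mu)=e+\gamma=p\delta,\qquad v_s(t)=v_s(\mu)\quad(1\le s<p).
\end{equation}

\subsection{Breuil--Kisin modules}
Let $T$ be a $G_K$-stable $\cO$-lattice of rank $n$ in a semistable representation. The covariant \'etale $\varphi$-module of $T|_{G_\infty}$ is a product $\prod_\kappa M_\kappa$ of free $\cO_{\cE_0}$-modules of rank $n$. The base change of $M_\kappa$ to $\cO\otimes_{W(\F)}W(C^\flat)$ is $T\otimes_{W(\F)}W(C^\flat)$, on which $\tau$ acts diagonally. Frobenius carries the factor at $\kappa$ to the factor at $\kappa^+$, where $(\kappa^+)^p=\kappa$ on $k$.

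On the factor at $\kappa$ we have $E=\prod_\sigma\ell_\sigma$, where $\sigma$ runs over the embeddings above $\kappa$ and $\ell_\sigma=u-\sigma(\pi)$. Let $\lambda\in\cH$ be the $\kappa$-component of $\prod_{i\ge0}\varphi^i(E/E(0))$.

\begin{thm}[Kisin, Liu]\label{thm:KL}
There are free $\cO[\![u]\!]$-modules $\gM_\kappa\subset M_\kappa$ with $\gM_\kappa\otimes\cO_{\cE_0}=M_\kappa$ and with the following properties.
\begin{enumerate}
\item Frobenius induces isomorphisms $(\varphi^*\gM_\kappa)[1/E]\cong\gM_{\kappa^+}[1/E]$.
\item The modules $\gM_\kappa\otimes\cH[1/\lambda]$ carry differential operators $\theta$ over $u\,d/du$, with $\theta\varphi=p\varphi\theta$. There is an $L$-subspace $D_\kappa\subset\gM_\kappa\otimes\cH$ on which $\theta$ acts nilpotently, such that $\gM_\kappa\otimes\cH[1/\lambda]=D_\kappa\otimes_L\cH[1/\lambda]$.
\item For $\sigma$ above $\kappa$, the module $\gM_\kappa\otimes L[\![\ell_\sigma]\!]$ has a basis $(\ell_\sigma^{-h_i}d_i)_i$, where $\theta d_i=0$ and the $h_i$ are the $\sigma$-labeled Hodge--Tate weights.
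\item The module $\gM_\kappa\otimes A$ is stable under $\tau$, and $\tau(d)=\exp(t\theta)d$ for $d\in D_\kappa$.
\end{enumerate}
\end{thm}

Parts (1)--(3) are in \cite[\S1.2, \S2.1]{Kis}, where (3) is built into the construction. Part (4) is in \cite[\S3.2]{Liu}. It is stated there for $\varphi^*\gM$, and passes to $\gM$ because Frobenius commutes with $\tau$ and is bijective on $W(\cO_{C^\flat})$. The formula in (4) is an identity of matrices over $\bigcap_i\varphi^i(B_{\mathrm{cris}}^+)\otimes L$. So it holds over each $\widetilde F_s$ and over the $\ell_\sigma$-adic completion of $A[1/p]$.

Choose a basis of $D_\kappa$ in which the matrix of $\theta$ has entries in $p\cO$. Let $F$ be one of $\cE_1$, $\cE_p$, $F_s$. The norm on $\gM_\kappa\otimes F$ for which this basis is orthonormal is stable under $\theta$ and $\partial$. Hence \emph{$\theta$ and $\partial$ are power-bounded on $\gM_\kappa\otimes F$} for every norm, and $\theta$-stable lattices exist.

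\subsection{The Galois action}
For $1\le s<p$ and any integer $m\ge0$ we have
\begin{equation}\label{eq:taylor}
\tau^m(x)=\sum_{i\ge0}\frac{(mt)^i}{i!}\,\theta^i(x)\qquad(x\in\gM_\kappa\otimes F_s).
\end{equation}
Indeed, this holds on $F_s$ by Taylor's formula and on $D_\kappa$ by Theorem~\ref{thm:KL}(4), and the Leibniz rule gives it in general.

Put $w_\sigma=\tau(\ell_\sigma)/\ell_\sigma=1+u\mu/\ell_\sigma$. Since $E$ divides $\mu$, this is a unit of $A$, congruent to $1$ modulo $\ell_{\sigma'}$ for each $\sigma'\ne\sigma$ above $\kappa$. It reduces to $\varepsilon$, and $v_p(w_\sigma-1)\ge p\delta$. The next lemma is the only place where the Hodge--Tate weights enter. Compare the description of the Galois action on Hodge--Tate crystals in \cite{MW}.

\begin{lemma}\label{lem:relation}
Let $J$ be a set of embeddings above $\kappa$ at each of which $T$ has at most $r$ distinct weights, and put $\ell_J=\prod_{\sigma\in J}\ell_\sigma$. There are monomials $w_1,\dots,w_r$ in the $w_\sigma^{\pm1}$ such that the matrix $G$ of $\tau$ in any basis of $\gM_\kappa\otimes R_p$ satisfies
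\[
(G-w_1)\cdots(G-w_r)\in\ell_J\,\mathrm{M}_n(\cB).
\]
\end{lemma}

\begin{proof}
List the distinct $\sigma$-labeled weights as $h_{\sigma,1},\dots,h_{\sigma,r}$, allowing repetitions, and put $w_i=\prod_{\sigma\in J}w_\sigma^{-h_{\sigma,i}}$.

First take a basis of $\gM_\kappa$, so that $G\in\GL_n(A)$. Fix $\sigma\in J$ and work over the $\ell_\sigma$-adic completion of $A[1/p]$. The horizontal vectors of $\gM_\kappa\otimes L(\!(\ell_\sigma)\!)$ are the vectors $\exp(-\log(u/\sigma(\pi))\,\theta|_{D_\kappa})d$ with $d\in D_\kappa$. They are fixed by $\tau$, because $\tau$ adds $t$ to the logarithm. So $\tau$ multiplies $\ell_\sigma^{-h_i}d_i$ by $w_\sigma^{-h_i}$. The matrix $Z\in\GL_n(L[\![\ell_\sigma]\!])$ that expresses these vectors in our basis satisfies $\tau(Z)\equiv Z$ modulo $\ell_\sigma$. Thus $G$ is conjugate to $\mathrm{diag}(w_\sigma^{-h_i})$ modulo $\ell_\sigma$, and $\prod_i(G-w_i)$ is divisible by $\ell_\sigma$ over $A[1/p]$. The $\ell_\sigma$ are pairwise comaximal in $L[u]$, so it is divisible by $\ell_J$.

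A change of basis by $Q\in\GL_n(R_p)$ replaces $G$ by $Q^{-1}G\tau(Q)$. For $x=\sum x_iu^i\in R_p$ we have $\tau(x)-x=\sum x_i([\varepsilon]^i-1)u^i\in\mu\cB$. The new matrix is therefore congruent to $Q^{-1}GQ$ modulo $\mu$, hence modulo $\ell_J$.
\end{proof}

\section{Models of bounded height}\label{sec:model}

We keep the lattice $T$ of Section~\ref{sec:bk}. Our goal is a basis of $\gM_\kappa\otimes R_p$ in which both $\varphi$ and $\tau$ obey bounds independent of the weights; see Theorem~\ref{thm:model}.

\subsection{Interpolating between two lattices}

\begin{lemma}\label{lem:split}
Let $\Lambda$ be an $\cO_{\cE_p}$-lattice in $\gM_\kappa\otimes\cE_p$. There is a basis $e_1,\dots,e_n$ of $\gM_\kappa\otimes R_p$ that is a basis of $M_\kappa$ and is orthogonal for the norm defined by $\Lambda$.
\end{lemma}

\begin{proof}
Let $m=p/\eta$ and $z=\varpi^m/u$. The elements of $R_p$ with $v_0\ge0$ and $v_p\ge0$ form the normal local ring $R=\cO[\![u,z]\!]/(uz-\varpi^m)$. It has two height one primes above $\varpi$, with completed local rings $\cO_{\cE_0}$ and $\cO_{\cE_p}$. The elements of $\gM_\kappa\otimes R_p$ that lie in both $M_\kappa$ and $\Lambda$ therefore form a finite reflexive $R$-module $N$. We have $N[1/p]=\gM_\kappa\otimes R_p$, and the two completions of $N$ are $M_\kappa$ and $\Lambda$.

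We decompose $N$ by an argument of Herzog \cite{Her}. Grade the regular local ring $S=\cO[\![x,y]\!]/(xy-\varpi)$ by $\Z/m\Z$, with $x$ in degree $1$ and $y$ in degree $-1$. Then $S_0=R$ via $u=x^m$, $z=y^m$, and $S_i[1/p]=x^iR_p$. The $S$-module $\Hom_R(S,N)$ has depth two, so it is free. As an $R$-module it has $N$ as a direct summand. By the Krull--Schmidt theorem $N$ is a direct sum of modules isomorphic to various $S_i$. Choose a generator of each summand after inverting $p$, and scale it by a power of $\varpi$ to be primitive in $M_\kappa$.
\end{proof}

We call such a basis \emph{split}. Define $\alpha_i$ by requiring that $e_i$ have norm $p\alpha_i$ for $\Lambda$, and put
\[
\nu_s\Bigl(\sum_ix_ie_i\Bigr)=\min_i\,(v_s(x_i)+s\alpha_i).
\]
We use this formula for coefficients $x_i$ in any of our rings on which $v_s$ is defined. Thus $\nu_0$ and $\nu_p$ are the norms defined by $M_\kappa$ and $\Lambda$, and $\nu_1$ is a norm on $\gM_\kappa\otimes\cE_1$.

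Let $d(\nu,\nu')=\sup|\nu-\nu'|$ denote the distance between two norms. Let $\nu'_s$ come from a second lattice $\Lambda'$. Applying \eqref{eq:concave} to the transition matrix between the two split bases, and to its inverse, gives
\begin{equation}\label{eq:contract}
d(\nu_1,\nu_1')\le d(\nu_p,\nu_p')/p .
\end{equation}
In particular $\nu_1$ depends only on $\Lambda$.

The connection has poles accumulating at the outer end of the annulus, so the maximum principle does not apply to it directly. We apply it instead to the powers of $\tau-1$.

\begin{prop}\label{prop:bound}
Suppose that $\Lambda$ is stable under $\theta$. Then:
\begin{enumerate}
\item $\nu_p((\tau-1)^me_i)\ge p\alpha_i+mp\delta$ for all $i$ and all $m\ge1$;
\item $\nu_1(\theta x)\ge\nu_1(x)-e(1-1/p)$ for all $x\in\gM_\kappa\otimes\cE_1$.
\end{enumerate}
\end{prop}

\begin{proof}
After multiplication by $\lambda$, the entries of the matrix of $\theta$ in the basis $(e_i)$ lie in the ring generated by $R_p$ and $\cH$. Their valuations $v_s$ therefore tend to their valuations $v_p$ as $s\to p^-$. Since $\nu_p$ is $\theta$-stable, the Leibniz rule gives $\nu_s(\theta x)\ge\nu_s(x)-o(1)$ on $\gM_\kappa\otimes F_s$, uniformly in $x$. By \eqref{eq:taylor}, $(\tau-1)^me_i$ is obtained by substituting $X=t\theta$ in the series $(\exp X-1)^m$ and applying the result to $e_i$. For $s$ near $p$ this yields
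\[
\nu_s((\tau-1)^me_i)\ge s\alpha_i+m\,(v_s(t)-o(1)).
\]
The coordinates of $(\tau-1)^me_i$ lie in $\cB$, so we may let $s\to p^-$. By \eqref{eq:mu} this proves (1).

These coordinates also have $v_0\ge0$, because $\tau$ preserves $T\otimes W(C^\flat)$. So \eqref{eq:concave} gives $\nu_1((\tau-1)^me_i)\ge\alpha_i+m\delta$. By \eqref{eq:taylor} with $s=1$,
\[
t\,\theta(e_i)=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}(\tau-1)^me_i .
\]
As $\delta>e/(p-1)$, we have $m\delta-v(m)\ge\delta$ for all $m$. Hence $\nu_1(\theta e_i)\ge\alpha_i+\delta-\gamma$. Since $\gamma-\delta=e(1-1/p)$, the Leibniz rule gives (2).
\end{proof}

\subsection{Stabilization and Frobenius descent}

\begin{lemma}\label{lem:GL}
Let $\nu$ be a norm on $\gM_\kappa\otimes\cE_1$. Let $X=\theta$, or else let $X=\partial$ and suppose that $\nu$ is $\theta$-stable. Then $\nu^X(x)=\inf_{m\ge0}\nu(X^mx)$ is a norm stable under $\theta$ and $X$, and the infimum is attained for some $m\le n-1$.
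\end{lemma}

\begin{proof}
For $x\neq 0$ the infimum is finite because $X$ is power-bounded. It is attained because $\nu$ has a discrete set of values. For $g\in\cE_1$ we have $\theta(gx)=g\theta x+\theta(g)x$ and
\begin{equation}\label{eq:leibniz}
\partial(gx)=g\,\partial x+\partial(g)x+\sum_{0<i<p}\frac1p\binom pi\theta^{p-i}(g)\,\theta^ix .
\end{equation}
Since $\theta$ and $\partial$ commute, iterating these formulas gives $\nu^X(gx)\ge v_1(g)+\nu^X(x)$. Applying this to $g^{-1}$ gives equality. So $\nu^X$ is a norm, and it is evidently stable under $\theta$ and $X$.

Fix a real number $a$ and let $U=\{\nu^X\ge a\}/\{\nu^X>a\}$. This is a vector space of dimension at most $n$ over the residue field of $\cE_1$, and $\theta$ and $X$ act on it. Let $U_0$ be the subspace of classes of those $x$ with $\nu(x)>a$; this condition depends only on the class, since $\nu\ge\nu^X$. Put $U_{-1}=U$ and $U_{m}=\{x\in U_0:Xx\in U_{m-1}\}$ for $m\geq 0$. The Leibniz formulas show inductively that the $U_m$ form a decreasing sequence of subspaces, which are $\theta$-stable if $X=\partial$.

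The intersection of the $U_m$ is zero because the infimum is attained. If $U_m=U_{m-1}$ the sequence is constant from then on, so $U_m=0$. Hence $U_{n-1}=0$. This says that if $\nu^X(x)=a$, then $\nu(X^mx)=a$ for some $m\le n-1$.
\end{proof}

By Theorem~\ref{thm:KL}(1),
\begin{equation}\label{eq:decomp}
\gM_{\kappa^+}\otimes\cE_1=\bigoplus_{i=0}^{p-1}u^i\varphi(\gM_\kappa\otimes\cE_p).
\end{equation}
A norm $\nu$ on $\gM_\kappa\otimes\cE_p$ pulls back to the norm $\varphi^*\nu(\sum_iu^i\varphi x_i)=\min_i(i+\nu(x_i))$.

\begin{lemma}\label{lem:descent}
A norm $\nu$ on $\gM_{\kappa^+}\otimes\cE_1$ that is stable under $\theta$ and $\partial$ is the pullback of the norm $\nu\circ\varphi$, and $\nu\circ\varphi$ is stable under $\theta$.
\end{lemma}

\begin{proof}
We have $\theta(u^i\varphi x)=u^i\varphi((i+p\theta)x)$, and $\theta$ is power-bounded. So the projection onto the $i$-th summand of \eqref{eq:decomp} is $\lim_m(1-(\theta-i)^{(p-1)p^m})$. Thus $\nu$ is stable under these projections, which proves the first claim.

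Next, $\nu\circ\varphi$ is stable under $p\theta$. Since $\partial\varphi=-\varphi\,\theta(1-(p\theta)^{p-1})$, it is stable under $\theta(1-(p\theta)^{p-1})$ as well. It is also stable under the convergent series $\sum_m(p\theta)^{(p-1)m}$, and hence under $\theta$.
\end{proof}

\subsection{The fixed point}
Put $h=(n-1)e(2-1/p)=(n-1)(p-1)\delta$.

\begin{thm}\label{thm:model}
There are $\theta$-stable lattices $\Lambda_\kappa\subset\gM_\kappa\otimes\cE_p$ whose associated norms satisfy, on each $\gM_{\kappa^+}\otimes\cE_1$,
\[
\varphi^*\nu_p-3\eta\ \le\ \nu_1\ \le\ \varphi^*\nu_p+h+3\eta .
\]
\end{thm}

\begin{proof}
Let $\Lambda=(\Lambda_\kappa)$ be any tuple of $\theta$-stable lattices. By Proposition~\ref{prop:bound}(2) and Lemma~\ref{lem:GL}, passing from $\nu_1$ to $\nu_1^\theta$ lowers the norm by at most $(n-1)e(1-1/p)$. The operator $\partial$ lowers a $\theta$-stable norm by at most $v(p)=e$. So passing from $\nu_1^\theta$ to $(\nu_1^\theta)^\partial$ lowers it by at most a further $(n-1)e$. By Lemma~\ref{lem:descent} we may write $(\nu_1^\theta)^\partial=\varphi^*\nu^\sharp$ for a tuple $\nu^\sharp$ of $\theta$-stable norms on the spaces $\gM_\kappa\otimes\cE_p$, and then
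\begin{equation}\label{eq:sharp}
\varphi^*\nu^\sharp\le\nu_1\le\varphi^*\nu^\sharp+h .
\end{equation}
Let $\Psi(\Lambda)$ be the tuple of lattices $\{\nu^\sharp\ge0\}$. These are $\theta$-stable, and their norms lie between $\nu^\sharp-\eta$ and $\nu^\sharp$.

Measure the distance between tuples of lattices by the largest distance between their norms. The operations $\nu\mapsto\nu^X$ and $\nu\mapsto\nu\circ\varphi$ do not increase distances, so \eqref{eq:contract} gives
\[
d(\Psi\Lambda,\Psi\Lambda')\le d(\Lambda,\Lambda')/p+\eta .
\]
As $p/(p-1)<2$, iterating $\Psi$ from any starting point leads to a tuple with $d(\Psi\Lambda,\Lambda)\le2\eta$. For this tuple $d(\nu^\sharp,\nu_p)\le3\eta$, and \eqref{eq:sharp} completes the proof.
\end{proof}

\section{The depth of an extension class}\label{sec:depth}

We now define the invariant in Theorem~\ref{thm:intro-main} and compute it in the cases we need. An element of wild inertia multiplies $u^a$, for $a\in\Z_{(p)}$, by a $\Z_p$-power of $\varepsilon$; for $\tau$ this power is $\varepsilon^a$. So if $g$ is in wild inertia and $z$ lies in a tame extension of $\kbar(\!(u)\!)$, then
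\begin{equation}\label{eq:tame}
v(gz-z)\ge\gamma+v(z).
\end{equation}
Equality holds when $g=\tau$ and $v(z)$ is a $p$-adic unit.

Let $\psi:G_K\to\Fpbar^\times$ be a character and $c$ a cocycle for $\psi$. Restrict both to $I_K$ and view them as $\kbar$-valued through $\kappa^{-1}$. A \emph{primitive} of $c$ is an element $y\in\kbar(\!(u)\!)^{\sep}$ with
\[
c(g)=\psi(g)g(y)-y\qquad(g\in I_\infty).
\]
Primitives exist by Hilbert's Theorem 90. Put $b(y)=c(\tau)-(\tau y-y)\in C^\flat$.

\begin{defn}
The \emph{depth} of $c$ at $\kappa$ is
\[
\dep_\kappa(c)=\sup_y\ \min\{v(b(y)),\ \gamma+v(y),\ \gamma\},
\]
where $y$ runs over the primitives of $c$.
\end{defn}

The depth depends only on the class of $c$, since changing $c$ by a coboundary translates the primitives by a constant. The classes of depth greater than a given number less than $\gamma$ form a subspace. Two primitives differ by an element of a tame extension of $\kbar(\!(u)\!)$, so \eqref{eq:tame} shows that
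\begin{equation}\label{eq:compute}
\dep_\kappa(c)=v(b(y))\quad\text{whenever}\quad v(b(y))<\min\{\gamma+v(y),\gamma\}.
\end{equation}

\begin{lemma}\label{lem:basechange}
Let $K'=K_1(\pi^{1/m})$ with $K_1/K$ finite unramified and $p\nmid m$. Define depth over $K'$ using $u^{1/m}$, $\tau$, and the same isomorphism $\kappa:\kbar\cong\Fpbar$. Then $\dep_\kappa(c|_{G_{K'}})\le m\dep_\kappa(c)$.
\end{lemma}

\begin{proof}
The factor $m$ accounts for the normalization of $v$. The primitives of $c$ are the fixed points of the affine action $g*y=\psi(g)g(y)-c(g)$ of $I_\infty$. A primitive $y'$ over $K'$ is fixed by a subgroup of index $m$. Averaging over cosets gives a primitive $y$ over $K$ with $v(y)\ge\min\{v(y'),0\}$. Now \eqref{eq:tame}, applied to $y-y'$, gives $v(b(y)-b(y'))\ge\gamma+\min\{v(y'),0\}$.
\end{proof}

\begin{prop}\label{prop:depth}
Let $\psi$ be a character, and define $a_\kappa(\psi)$ by \eqref{eq:a}.
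\begin{enumerate}
\item Every class in $H^1(G_K,\psi)$ has depth at least $0$.
\item If $\psi=\cyc$, every tr\`es ramifi\'ee class has depth $0$.
\item If $a_\kappa(\psi)>0$, some class has depth exactly $a_\kappa(\psi)$ at $\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\F$ large and work in $C^\flat\otimes_{\F_p}\F(\psi)$, with the diagonal action of $G_K$ and with $\varphi$ acting on the first factor. This is a product of copies of $C^\flat$, and we let $v$ denote the least valuation of a component. Let $D=(k(\!(u)\!)^{\sep}\otimes\F(\psi))^{G_\infty}=\prod_\kappa D^{(\kappa)}$, and write $D_{>a}$ for the set of its elements with $v>a$. By \eqref{eq:a}, the valuations of the nonzero elements of $D^{(\kappa)}$ form the coset $a_\kappa(\psi)-\gamma+\Z$.

Let $x\in D_{>-\gamma}$. Choose $y\in k(\!(u)\!)^{\sep}\otimes\F(\psi)$ with $(1-\varphi)y=x$; then $v(y)>-\gamma/p$. Since $G_K$ is the product of wild inertia and $G_\infty$, \eqref{eq:tame} gives $v(gx-x)>0$ for all $g\in G_K$. So we may define
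\[
c_x(g)=(gy-y)-\sum_{i\ge0}\varphi^i(gx-x).
\]
This is killed by $1-\varphi$, so it is a cocycle with values in $\F(\psi)$. Its class is linear in $x$. The component of $y$ at $\kappa^{-1}:\F\to\kbar$ is a primitive, and the corresponding $b$ is that component of $-\sum_i\varphi^i(\tau x-x)$. Hence $c_x$ has positive depth.

The restriction of $c_x$ to $G_\infty$ is the class of $x$ in $H^1(G_\infty,\psi)=D/(1-\varphi)D$. The cokernel of $1-\varphi:D_{>-\gamma/p}\to D_{>-\gamma}$ injects into this group. Since $1-\varphi$ is bijective on $D_{>0}$ and $\gamma-\gamma/p=e$, this cokernel has dimension $ef+\dim H^0(G_K,\psi)$. By the Euler characteristic formula, the classes $c_x$ exhaust $H^1(G_K,\psi)$ if $\psi\ne\cyc$. They have codimension at most one if $\psi=\cyc$.

Suppose $\psi=\cyc$. The construction of $c_x$ works equally for a nontrivial unramified deformation of $\psi$ over the dual numbers. So $c_x$ lifts to that deformation, which means that its cup product with the unramified class in $H^1(G_K,\F)$ vanishes. By local duality $c_x$ is peu ramifi\'ee. The $c_x$ are therefore exactly the peu ramifi\'ee classes. The Kummer class of $\pi$ has the primitive $y=0$, and so has depth $0$ by \eqref{eq:compute}. This proves (1) and (2).

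For (3), abbreviate $a_\kappa=a_\kappa(\psi)$. All of these numbers are positive, and $pa_\kappa-a_{\kappa^+}\in\{0,\dots,p-1\}$. Let $l\ge0$ be largest such that $a_\kappa=p^la_{\kappa'}$, where $\kappa'$ is the $l$-th predecessor of $\kappa$. Then $l<f$, and by maximality $a_{\kappa'}$ is a $p$-adic unit. So is $a_{\kappa'}-\gamma$. Take $x\in D^{(\kappa')}$ of valuation $a_{\kappa'}-\gamma$. By the case of equality in \eqref{eq:tame}, $\tau x-x$ has valuation $a_{\kappa'}$ in every component above $\kappa'$. Hence $v(b)=p^la_{\kappa'}=a_\kappa$. Since $a_\kappa<1\le e<\gamma+v(y)$, we conclude by \eqref{eq:compute}.
\end{proof}

\begin{remark}
If $f=1$ and $v(x)=-s$, with $0<s<\gamma$ a $p$-adic unit, the same computation gives $\dep_\kappa(c_x)=\gamma-s$. Here $s$ is the upper ramification break of $c_x$, by Artin--Schreier theory and the theory of the field of norms. We use this only to interpret our results.
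\end{remark}

\section{Irregular loci}\label{sec:irregular}

In this section we reduce the model of Theorem~\ref{thm:model} modulo $\varpi$ and deduce the results of the introduction.

\subsection{The monodromy theorem}
Let $T$ be as in Section~\ref{sec:bk}, and put $\Tbar=T/\varpi$ and $\Mbar_\kappa=M_\kappa/\varpi$. For each $\iota:\F\hookrightarrow\kbar$ there is one $\kappa$ with $\iota\circ\kappa=\mathrm{id}_k$, and then $\Mbar_\kappa\otimes_{\F(\!(u)\!),\iota}C^\flat=\Tbar\otimes_{\F,\iota}C^\flat$. Write $v$ for the norm on this space defined by $\Tbar\otimes\cO_{C^\flat}$. When $\iota$ is not mentioned we take $\iota=\kappa^{-1}$.

\begin{prop}\label{prop:modp}
Suppose that $T$ has at most $r$ distinct weights at each of $j$ embeddings above $\kappa$. Put $B=\min\{\gamma,\ j(1-1/p)+r\delta\}$. There is a norm $\nubar$ on $\Mbar_\kappa$ whose extension to $\Tbar\otimes C^\flat$ has the following properties.
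\begin{enumerate}
\item $\nubar-2\eta\le v\le\nubar+(n-1)\delta+2\eta$.
\item Let $(f_i)$ be an orthogonal basis of $\Mbar_\kappa$, and let $\Gamma$ be the $C^\flat$-linear map with $\Gamma f_i=\tau f_i$. Then $\nubar((\Gamma-1)^rx)\ge\nubar(x)+B$ for all $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Take split bases $(e_i)$ for the lattices of Theorem~\ref{thm:model}. For every $\kappa$ put $\nubar(\sum x_i\bar e_i)=\min_i(v(x_i)+\alpha_i)$.

(1) The matrix $\Phi$ of $\varphi$ lies in $\GL_n(R_1)$, because $E$ is a unit of $R_1$. It also lies in $\GL_n(\cO_{\cE_0})$. The two inequalities of Theorem~\ref{thm:model} are equivalent to lower bounds for $v_1$ on the entries of $\Phi$ and of $\Phi^{-1}$. By \eqref{eq:concave}, the same bounds hold for the valuations of the reductions of these entries. Hence, for every $\iota$ and every nonzero $x\in\Tbar\otimes_{\F,\iota}C^\flat$,
\[
-3\eta\le\nubar(\varphi x)-p\,\nubar(x)\le h+3\eta .
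\]
The difference $v-\nubar$ is bounded and $v(\varphi x)=pv(x)$. Therefore
\[
v(x)-\nubar(x)=\sum_{i\ge0}p^{-i-1}\bigl(\nubar(\varphi^{i+1}x)-p\,\nubar(\varphi^ix)\bigr).
\]
Since $h/(p-1)=(n-1)\delta$, this proves (1).

(2) For a matrix $X$ over $\cB$ put $\val(X)=\min_{i,l}(v_p(X_{il})/p+\alpha_i-\alpha_l)$. For a matrix over $C^\flat$ put $\overline{\val}(X)=\min_{i,l}(v(X_{il})+\alpha_i-\alpha_l)$; this is the operator norm for $\nubar$. Both are superadditive on products. If $X$ has entries with $v_0\ge0$, then $\overline{\val}(\bar X)\ge\val(X)$ by \eqref{eq:concave}.

Let $G$ be the matrix of $\tau$ in the basis $(e_i)$. By Lemma~\ref{lem:relation},
\[
(G-w_1)\cdots(G-w_r)=\ell_JP\qquad\text{with }P\in\mathrm{M}_n(\cB),\ |J|=j .
\]
Proposition~\ref{prop:bound}(1) gives $\val(G-1)\ge\delta$, and so $\val(G-w_i)\ge\delta$. We have $v_0(\ell_J)=0$ and $v_p(\ell_J)=j$. Thus $P$ has entries with $v_0\ge0$, and $\val(P)\ge r\delta-j/p$. As $\ell_J$ reduces to $u^j$,
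\[
\overline{\val}\Bigl(\prod_i(\bar G-\bar w_i)\Bigr)\ge j+r\delta-j/p .
\]
Each $\bar w_i$ is a power of $\varepsilon$, so $v(\bar w_i-1)\ge\gamma$. Since $\overline{\val}(\bar G-1)\ge0$, we get $\overline{\val}((\bar G-1)^r)\ge B$. This is (2) for the basis $(\bar e_i)$. By \eqref{eq:tame}, passing to another orthogonal basis changes $\Gamma$ by an operator of norm at least $\gamma\ge B$. So (2) holds for every orthogonal basis.
\end{proof}

\begin{thm}\label{thm:main}
Let $\rho:G_K\to\GL_n(\Zpbar)$ be tamely semistable, with at most $r$ distinct Hodge--Tate weights at each of $j\ge1$ embeddings above $\kappa$. If a chain of length $r$ with links $c_1,\dots,c_r$ is a subquotient of $\rhobar$, then
\[
\sum_{i=1}^r\dep_\kappa(c_i)\ge\min\bigl\{\gamma,\ j(1-\tfrac1p)+r\delta\bigr\}-(n-1)\delta .
\]
\end{thm}

\begin{proof}
Replacing $K$ by a field $K'$ as in Lemma~\ref{lem:basechange} multiplies $\gamma$, $\delta$ and $j$ by $m$. By that lemma we may assume that $\rho$ is semistable and that the characters of the chain are trivial. Realize $\rho$ on a lattice $T$ over a large field $L$, and let $\nubar$ and $B$ be as in Proposition~\ref{prop:modp}.

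Let $W$ be the chain, with basis $x_1,\dots,x_{r+1}$ and filtration $W_i=\langle x_1,\dots,x_i\rangle$. The preimages of the $W_i$ in $\Tbar$ determine a flag in $\Mbar_\kappa$. Choose an orthogonal basis adapted to this flag. It induces a basis $f_1,\dots,f_{r+1}$ of $W\otimes C^\flat$ that is orthogonal for the subquotient norm, which we again call $\nubar$. Both assertions of Proposition~\ref{prop:modp} pass to $W\otimes C^\flat$. After scaling the basis by elements of $\F(\!(u)\!)$ we have $f_1=x_1$ and
\[
f_{i+1}\equiv x_{i+1}-y_ix_i\pmod{W_{i-1}\otimes C^\flat}.
\]
Since $f_{i+1}$ is fixed by $I_\infty$, the element $y_i$ is a primitive of $c_i$. Moreover $\tau f_{i+1}\equiv f_{i+1}+b(y_i)f_i$ modulo $W_{i-1}\otimes C^\flat$. Hence
\[
(\Gamma-1)^rf_{r+1}=b(y_1)\cdots b(y_r)\,f_1 .
\]

Proposition~\ref{prop:modp}(1), applied to $W_i/W_{i-1}$, gives $-(n-1)\delta-2\eta\le\nubar(f_i)\le2\eta$. Put $\Delta=(n-1)\delta+4\eta$. The two parts of the proposition now give
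\[
v(y_i)\ge v(f_{i+1})\ge-\Delta,\qquad\sum_iv(b(y_i))\ge B+\nubar(f_{r+1})-\nubar(f_1)\ge B-\Delta .
\]
The first inequality shows that $\dep_\kappa(c_i)\ge\min\{v(b(y_i)),\gamma-\Delta\}$. If this minimum is $v(b(y_i))$ for every $i$, the depths add up to at least $B-\Delta$. Otherwise one depth is at least $\gamma-\Delta\ge B-\Delta$, and the others are nonnegative by Proposition~\ref{prop:depth}(1). In both cases $\sum_i\dep_\kappa(c_i)\ge B-\Delta$. Finally, enlarge $L$ so that $\eta\to0$.
\end{proof}

\subsection{Which representations have irregular lifts}
From now on $n\ge2$, and $\rhobar$ is a chain of length $n-1$ with characters $\chi_i$ and links $c_i\in H^1(G_K,\psi_i)$.

\begin{cor}\label{cor:count}
Suppose that $\sum_i\dep_\kappa(c_i)<\beta$. If a tamely semistable lift of $\rhobar$ is irregular at $j$ embeddings above $\kappa$, then
\[
j(1-1/p)\le\sum_i\dep_\kappa(c_i).
\]
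In particular, if $p\ge2n-1$ and every $c_i$ is tr\`es ramifi\'ee, then every tamely semistable lift of $\rhobar$ is regular.
\end{cor}

\begin{proof}
The case $j=0$ is Proposition~\ref{prop:depth}(1). For $j\ge1$ and $r=n-1$, the bound in Theorem~\ref{thm:main} is $\min\{\beta,j(1-1/p)\}$. The last assertion follows from Proposition~\ref{prop:depth}(2), since $\beta>0$ when $p\ge2n-1$.
\end{proof}

Recall that $H_\kappa(\psi)$ is the space of classes of depth greater than $a_\kappa(\psi)$. The two-dimensional case of Theorem~\ref{thm:main} identifies it with the reduction of a Bloch--Kato subspace \cite{BK}, and this gives a converse.

\begin{prop}\label{prop:lifts}
Suppose that $\chi_l/\chi_m\ne1,\cyc$ for $l<m$. Fix $i$ with $0<a_\kappa(\psi_i)<1-1/p$, and fix $\sigma$ above $\kappa$. Then $H_\kappa(\psi_i)$ is a hyperplane. If it contains $c_i$, then $\rhobar$ has a lift that becomes crystalline over a tame extension and is irregular at $\sigma$. The Hodge and inertial types of this lift may be chosen to depend only on $i$, $\sigma$ and the $\chi_l|_{I_K}$.
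\end{prop}

\begin{proof}
Choose lifts $\widetilde\chi_l$ of the $\chi_l$ that are products of a crystalline character and a Teichm\"uller character. Arrange that their labeled weights increase strictly with $l$ at every embedding, except that $\widetilde\chi_i$ and $\widetilde\chi_{i+1}$ have the same weight at $\sigma$. For $l<m$, the hypothesis implies that $H^2(G_K,\cO(\widetilde\chi_l/\widetilde\chi_m))=0$, and that $H^1(G_K,\cO(\widetilde\chi_l/\widetilde\chi_m))$ is free of rank $[K:\Qp]$ with reduction $H^1(G_K,\chi_l/\chi_m)$.

For $(l,m)=(i,i+1)$ the saturated submodule $H^1_f$ has corank one. Its reduction is therefore a hyperplane $H$. Every class in $H$ defines a representation with a two-dimensional tamely semistable lift that is irregular at $\sigma$. By Theorem~\ref{thm:main} with $n=2$ and $r=j=1$, such a class has depth at least $1-1/p$. Thus $H\subset H_\kappa(\psi_i)$. The latter is a proper subspace by Proposition~\ref{prop:depth}(3), so $H=H_\kappa(\psi_i)$.

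Now let $c_i\in H$. Since the groups $H^2$ vanish, we can lift $\rhobar$, one superdiagonal at a time, to an upper triangular representation with diagonal $(\widetilde\chi_l)$ whose $i$-th link lies in $H^1_f$. Regard it as a successive extension of characters and one two-dimensional block, all crystalline over a tame extension $K'$. At each step we extend the next block $V''$ by the subrepresentation $V'$ formed by the earlier ones. The representation $\Hom(V'',V')$ has only negative weights, and its $H^0$ and $H^2$ vanish. So its $H^1_f$ is all of $H^1$. By induction the lift is crystalline over $K'$.
\end{proof}

\begin{thm}\label{thm:iff}
Suppose that $\chi_l/\chi_m\ne1,\cyc$ for $l<m$, that every $a_\kappa(\psi_i)$ is positive, and that $\sum_ia_\kappa(\psi_i)<\min\{\beta,1-1/p\}$. Let $\sigma$ lie above $\kappa$. Then $\rhobar$ has a tamely semistable lift that is irregular at $\sigma$ if and only if some $c_i$ lies in the hyperplane $H_\kappa(\psi_i)$.
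\end{thm}

\begin{proof}
If no $c_i$ lies in $H_\kappa(\psi_i)$, then $\sum_i\dep_\kappa(c_i)\le\sum_ia_\kappa(\psi_i)$, and Corollary~\ref{cor:count} rules out such a lift. The converse is Proposition~\ref{prop:lifts}.
\end{proof}

\subsection{Components of the Emerton--Gee stack}
Let $\cY$ be an irreducible component of $\cX_{n,\red}$ over $\Fpbar$. By \cite[Thms.~5.5.12, 6.5.1]{EG}, it has a dense open substack whose $\Fpbar$-points are chains of length $n-1$ with fixed $\chi_i|_{I_K}$. If no $\psi_i$ agrees with $\cyc$ on inertia, the unramified parts of the $\chi_i$ vary over a dense subset of $\mathbf{G}_m^n$. Put $A_\kappa=\sum_ia_\kappa(\psi_i)$.

\begin{cor}\label{cor:stack}
Suppose that $0<a_\kappa(\psi_i)<1-1/p$ and $A_\kappa<\beta$ for all $\kappa$ and $i$. Then $\cY$ has a dense open substack $\mathcal U$ such that each tamely semistable lift of an $\Fpbar$-point of $\mathcal U$ is irregular at no more than $pA_\kappa/(p-1)$ embeddings above each $\kappa$. If every $A_\kappa<1-1/p$, then $\mathcal U$ meets no irregular locus of any weight and any tame type.
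\end{cor}

\begin{proof}
Start with a dense open substack whose points are chains as above, with $\chi_l/\chi_m\ne1,\cyc$ for $l<m$. By Proposition~\ref{prop:lifts}, those of its points that have $c_i\in H_\kappa(\psi_i)$ for some $i$ and $\kappa$ lie in a finite union of irregular loci. These loci are closed of positive codimension by \cite[Thms.~4.8.12, 4.8.14]{EG}. Let $\mathcal U$ be their complement. On $\mathcal U$ we have $\sum_i\dep_\kappa(c_i)\le A_\kappa$ for every $\kappa$, so Corollary~\ref{cor:count} applies.
\end{proof}

\begin{thebibliography}{CEGM}

\bibitem[Bar]{Bar} R.~Bartlett, \emph{Irreducibility of some crystalline loci with irregular Hodge--Tate weights}, arXiv:2311.11989.

\bibitem[BBH+]{BBH} R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt and H.~Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\GL_2$}, arXiv:2309.13665.

\bibitem[BGK]{BGK} B.~Bhatt, T.~Gee and M.~Kisin, \emph{Reduction modulo $p$ of crystalline Galois representations via $\mu_p$-equivariance}, arXiv:2607.08660.

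\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Progr. Math. 86, Birkh\"auser, 1990.

\bibitem[CEGM]{CEGM} F.~Calegari, M.~Emerton, T.~Gee and L.~Mavrides, \emph{Explicit Serre weights for two-dimensional Galois representations}, Compos. Math. 153 (2017).

\bibitem[CL]{CL} X.~Caruso and T.~Liu, \emph{Some bounds for ramification of $p^n$-torsion semi-stable representations}, J. Algebra 325 (2011).

\bibitem[DDR]{DDR} L.~Demb\'el\'e, F.~Diamond and D.~Roberts, \emph{Serre weights and wild ramification in two-dimensional Galois representations}, Forum Math. Sigma 4 (2016).

\bibitem[DR]{DR} B.~Dwork and P.~Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. 259 (1980).

\bibitem[DS]{DS} F.~Diamond and S.~Sasaki, \emph{A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$}, J. Eur. Math. Soc. 25 (2023).

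\bibitem[EG]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. 215, Princeton University Press, 2023.

\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[GL]{GL} R.~G\'erard and A.~H.~M.~Levelt, \emph{Invariants mesurant l'irr\'egularit\'e en un point singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires}, Ann. Inst. Fourier 23 (1973).

\bibitem[GLS]{GLS} T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. 27 (2014).

\bibitem[Her]{Her} J.~Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen--Macaulay-Moduln}, Math. Ann. 233 (1978).

\bibitem[Ka]{Ka} N.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970).

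\bibitem[Ked]{Ked} K.~Kedlaya, \emph{$p$-adic differential equations}, Cambridge University Press, 2010.

\bibitem[Kis]{Kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006, 459--496.

\bibitem[KLS]{KLS} K.~Kansal, B.~Levin and D.~Savitt, \emph{Inclusions between $p$-bounded crystalline loci in dimension two}, arXiv:2607.26305.

\bibitem[Liu]{Liu} T.~Liu, \emph{A note on lattices in semi-stable representations}, Math. Ann. 346 (2010); arXiv:0709.4523.

\bibitem[MW]{MW} Y.~Min and Y.~Wang, \emph{On the Hodge--Tate crystals over $\cO_K$}, preprint, 2021.

\end{thebibliography}

\end{document}
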